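\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{mathtools,amsmath,amsfonts,amsthm,amssymb}
\usepackage{sectsty}
\allsectionsfont{\centering \normalfont \scshape}
\usepackage[margin=3cm]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Sym}{\mathrm{Sym}}

\title{Airy structures for simple Lie algebras:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify Airy structures for finite-dimensional simple Lie algebras by a short argument which can be checked entirely by hand. As found by Hadasz and Ruba, only $\mathfrak{sl}_2$, $\mathfrak{sp}_4$ and $\mathfrak{sp}_{10}$ occur. Their count of two structures for each algebra is correct for $\mathfrak{sl}_2$ and $\mathfrak{sp}_{10}$, but not for $\mathfrak{sp}_4$, which has three: the two structures they list are isomorphic, and two others exist on the space of cubic forms. Thus there are seven structures over $\C$. Three of them are defined over $\mathbb R$. The main simplification is a trace identity which forces the underlying module to be a sum of distinct irreducible symplectic modules. Only five such modules have the right dimension, and all five carry Airy structures.
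\end{abstract}

\tableofcontents

\section{Introduction}

A quantum Airy structure, in the sense of Kontsevich and Soibelman \cite{KS}, consists of $n$ operators in $n$ variables,
\begin{equation}
L_i = \hbar \partial_i - \tfrac12 A_{ijk} x^j x^k - \hbar B_{ij}^k x^j \partial_k - \tfrac{\hbar^2}{2} C_i^{jk} \partial_j \partial_k - \hbar D_i ,
\end{equation}
whose span is a Lie algebra $\g$ under $\hbar^{-1}[\cdot,\cdot]$. The notion provides an algebraic setting for topological recursion.

The case of simple $\g$ was first examined by Andersen, Borot, Chekhov and Orantin \cite{ABCD}. They reduced it to a question about linear representations, excluded many algebras by counting dimensions and found one example, for $\mathfrak{sl}_2$. Hadasz and Ruba \cite{HR} then stated a full classification up to isomorphisms and gauge transformations: six structures, two for each of $\mathfrak{sl}_2$, $\mathfrak{sp}_4$ and $\mathfrak{sp}_{10}$. Their argument lists the modules of dimension $2\dim\g$, discards most of them by several different tests, and treats $\mathfrak{sp}_{10}$ with computer algebra. We know of no other proof.

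That statement cannot be proved as it stands, because its count for $\mathfrak{sp}_4$ is wrong.\footnote{All references to \cite{HR} are to the arXiv text of November 2019.} We prove the corrected statement: \emph{$\mathfrak{sl}_2$, $\mathfrak{sp}_4$ and $\mathfrak{sp}_{10}$ admit exactly two, three and two inequivalent Airy structures respectively, and no other simple Lie algebra admits any.} The discrepancy is explained in Subsection \ref{ss:sp4}, and the list is given in Subsection \ref{ss:summary}.

The argument runs as follows. An Airy structure amounts to a vector $\Omega$ in a symplectic $\g$-module $W$ of dimension $2\dim\g$ such that $\g\Omega$ is Lagrangian. From \cite{HR} we take the idea of studying the element $J\in\g$ with $J\Omega=\Omega$, together with the formula for its spectrum and the resulting bound on the index of $W$. These are reproved below. Our additional observation is that the same construction applies to any infinitesimal symmetry of $W$ commuting with $\g$, and then gives the opposite bound on the index. Hence there are no such symmetries, which leaves five modules and nothing further to exclude. Comparing trace forms in order to control stabilizers is an old device, going back to \cite{AVE}.

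For $\mathfrak{sp}_{10}$ we follow \cite{HR} in determining $J$ from the traces of its powers, but a parity argument makes it unnecessary to compute them. The verification that $\dim\g\Omega=55$ is reduced to a table of nine rows.

Section \ref{sec:prelim} fixes the definitions. Section \ref{sec:general} contains the trace argument. In Section \ref{sec:class} we find the five modules and the Airy structures on each of them, and Section \ref{sec:outlook} mentions two remaining questions.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\g$ is a complex simple Lie algebra of dimension $n$ and $G$ is the corresponding simply connected group. We use the notion of equivalence adopted in \cite{HR}.

\begin{definition}
An Airy datum $(\g,W,\Omega)$ consists of an affine symplectic space $W$ of dimension $2n$, a hamiltonian action of $\g$ on $W$ whose moment map $\ell:W\to\g^*$ has degree at most two, and a point $\Omega\in\ell^{-1}(0)$ at which $d\ell$ has rank $n$. An isomorphism $(\g,W,\Omega)\to(\g',W',\Omega')$ consists of a Lie algebra isomorphism $\phi$ and an affine symplectic isomorphism $f$ with $\ell=\phi^t\circ\ell'\circ f$ and $f(\Omega)=\Omega'$.
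\end{definition}

A classical Airy structure is an Airy datum together with a Lagrangian complement to $T_\Omega\ell^{-1}(0)$, and gauge transformations change this complement. Weyl ordering quantizes it. Any other quantization differs by a character of $\g$, so for simple $\g$ there is no other. The objects to be classified are therefore Airy data up to isomorphism. The following reduction is due to \cite{ABCD}.

\begin{proposition}\label{prop:linear}
One may assume that $W$ is a $\g$-module with an invariant symplectic form $\omega$, and that $\ell(y)(X)=\frac12\omega(Xy,y)$. The conditions on $\Omega$ are then
\begin{enumerate}
\item[(a)] $\omega(X\Omega,\Omega)=0$ for all $X\in\g$,
\item[(b)] $X\Omega\neq0$ for all nonzero $X\in\g$.
\end{enumerate}
They imply that $\g\Omega$ is a Lagrangian subspace of $W$.
\end{proposition}
\begin{proof}
The action is affine. Its translation part is a $1$-cocycle, hence a coboundary by Whitehead's lemma, so there is a fixed point. Take it as the origin. Then $\ell$ has no linear term, and its constant term vanishes on $[\g,\g]=\g$. Condition (a) says that $\ell(\Omega)=0$. Condition (b) is the rank condition, since $d\ell_\Omega(y)(X)=\omega(X\Omega,y)$. Finally, $2\omega(X\Omega,Y\Omega)=\omega([X,Y]\Omega,\Omega)$.
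\end{proof}

We write $\Sigma_s$ for the set of vectors satisfying (a) and (b), and $\Gamma$ for the group of linear symplectic automorphisms of $W$ which commute with $\g$. The index $\iota$ of $W$ is defined by $\tr_W X^2=\iota\,\tr_\g\,\ad_X^2$ for all $X\in\g$.

\section{Simple Lie algebras - general facts}\label{sec:general}

In this section we fix $\Omega\in\Sigma_s$.

\begin{proposition}\label{prop:K}
Let $A$ be either the identity of $W$, or an element of $\mathfrak{sp}(W)$ which commutes with $\g$ and is diagonalizable with integer eigenvalues. Then $A\Omega=K\Omega$ for a unique $K\in\g$. This element is semisimple and has rational eigenvalues in every finite-dimensional $\g$-module.
\end{proposition}
\begin{proof}
We have $\omega(A\Omega,X\Omega)=0$ for all $X\in\g$. For the identity this is (a). In the other case it follows from
\[
\omega(A\Omega,X\Omega)=-\omega(\Omega,XA\Omega)=\omega(X\Omega,A\Omega).
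\]
Thus $A\Omega\in(\g\Omega)^\perp=\g\Omega$, and $K$ is unique by (b).

Let $G\times\C^\times$ act on $W$, with $s\in\C^\times$ acting as $s^A$. The stabilizer of $\Omega$ has Lie algebra $\C\cdot(K,-1)$. Its identity component is a one-dimensional linear algebraic group with a nontrivial character, hence a torus. So $K$ is a rational multiple of the generator of a homomorphism $\C^\times\to G$.
\end{proof}

The element obtained for $A=1$ is denoted by $J$. The next statement is from \cite{HR}.

\begin{proposition}\label{prop:J}
We have
\begin{equation}\label{eq:char}
\tr_W\, e^{xJ}=2\cosh x\cdot\tr_\g\, e^{x\,\ad_J}.
\end{equation}
In particular $\tr_WJ^2-2\,\tr_\g\,\ad_J^2=2n$ and $\iota>2$.
\end{proposition}
\begin{proof}
Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\ad_J$. Since $JX\Omega=(X+[J,X])\Omega$, the eigenvalues of $J$ on $\g\Omega$ are $1+\lambda_i$. On the dual space $W/\g\Omega$ they are $-1-\lambda_i$. The list of the $\lambda_i$ is symmetric under change of sign, which gives \eqref{eq:char}. Comparing the coefficients of $x^2$ we get $(\iota-2)\sum\lambda_i^2=2n$, and the $\lambda_i$ are real.
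\end{proof}

\begin{proposition}\label{prop:key}
$W$ is a direct sum of pairwise non-isomorphic irreducible modules, each of which is symplectic.
\end{proposition}
\begin{proof}
Decompose $W=\bigoplus V_\lambda\otimes M_\lambda$, with $V_\lambda$ irreducible of highest weight $\lambda$. By Schur's lemma (compare \cite{Knop}), $\Gamma$ is a product with a factor $\mathrm O(M_\lambda)$ for each symplectic $V_\lambda$, a factor $\mathrm{Sp}(M_\lambda)$ for each orthogonal $V_\lambda$, and a factor $\mathrm{GL}(M_\lambda)$ for each dual pair of the remaining modules. If the claim fails, $\Gamma$ therefore contains a copy of $\C^\times$. Let $A\neq0$ be its generator and let $K$ be given by Proposition \ref{prop:K}.

The operator $K-A\in\mathfrak{sp}(W)$ satisfies $(K-A)X\Omega=[K,X]\Omega$. It acts on the Lagrangian subspace $\g\Omega$ as $\ad_K$ and on the quotient by the dual action, so
\[
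\tr_W(K-A)^2=2\,\tr_\g\,\ad_K^2 .
\]
The linear form $X\mapsto\tr_W(XA)$ vanishes on $[\g,\g]=\g$. Expanding the square, we obtain
\begin{equation}
(\iota-2)\,\tr_\g\,\ad_K^2+\tr_WA^2=0 .
\end{equation}
This is impossible, since $\iota>2$, both $\ad_K$ and $A$ have real eigenvalues, and $\tr_WA^2>0$.
\end{proof}

It follows that the irreducible summands of $W$ are mutually orthogonal, that $\omega$ is unique up to an automorphism of the module, and that $\Gamma$ consists of the sign changes of the summands.

\section{Simple Lie algebras - classification}\label{sec:class}

We use the following standard facts \cite[Ch.~VIII]{Bourbaki}. The module $V_\lambda$ with $\lambda=\sum m_i\varpi_i$ is symplectic if and only if it is self-dual and the sum of the $m_i$ over the symplectic fundamental weights is odd. The symplectic fundamental modules are:
\begin{itemize}
\item $\Lambda^k\C^{2k}$ for $\mathfrak{sl}_{2k}$, with $k$ odd;
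\item the spin or half-spin modules of $\mathfrak{so}_m$, with $m\equiv3,4,5\pmod 8$;
\item three modules of $\mathfrak e_7$;
\item the primitive parts $\Lambda^i_0F\subseteq\Lambda^iF$, with $i$ odd, for $\mathfrak{sp}_{2r}=\mathfrak{sp}(F)$.
\end{itemize}
By Weyl's formula, $\dim V_\lambda$ increases strictly with each $m_i$. We regard $\mathfrak{sl}_2$ as $\mathfrak{sp}_2$ and $\mathfrak{so}_5$ as $\mathfrak{sp}_4$.

\begin{proposition}\label{prop:five}
A sum of pairwise non-isomorphic irreducible symplectic $\g$-modules has dimension $2n$ only in the following cases:
\begin{itemize}
\item $\mathfrak{sl}_2$: $\Sym^5F$ and $\Sym^3F\oplus F$;
\item $\mathfrak{sp}_4$: $\Sym^3F$ and $V_{\varpi_1+\varpi_2}\oplus F\cong F\otimes\Lambda_0^2F$;
\item $\mathfrak{sp}_{10}$: $\Lambda_0^3F$.
\end{itemize}
\end{proposition}
\begin{proof}
For $\mathfrak{sl}_{2k}$ with $k\geq5$, every summand has dimension at least $\binom{2k}{k}>2(4k^2-1)$. For $\mathfrak{sl}_6$ we need dimension $70$. Here $\dim V_{\varpi_3}=20$, while each $V_{\varpi_3+\varpi_i}$ has dimension $105$, $175$ or $210$. For $\mathfrak e_7$ we need $266$. The irreducible modules up to this size have dimensions $1$, $56$ and $133$, and only the second is symplectic.

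For $\mathfrak{so}_m$ of rank $r\geq5$, all coordinates of all weights are halves of odd integers. Even sign changes thus permute the weights freely, and $2^{r-1}$ divides the dimension. It does not divide $m(m-1)=2r(2r\pm1)$.

For $\mathfrak{sp}_{2r}$ the highest weights are partitions of odd numbers, and we need dimension $2r(2r+1)$. If $r=1$, the available dimensions are $2,4,6$. If $r=2$, they are $4,16,20$, for the partitions $(1)$, $(2,1)$, $(3)$. This gives the first four modules.

Let $r\geq3$. The Weyl orbits of the weights $(1)$, $(1,1,1)$ and $(2,1)$ have $2r$, $8\binom r3$ and $4r(r-1)$ elements. A summand with $\lambda_1\geq2$ contains all three orbits, since $\lambda$ dominates these weights. That leaves $4r-8\binom r3$ dimensions. This number is negative for $r\geq4$. For $r=3$ it equals $4$, whereas every orbit of nonzero weights has at least $6$ elements and zero is not a weight. So all summands are fundamental.

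As $F$ alone is too small, the weight $(1,1,1)$ occurs. Hence $8\binom r3\leq2r(2r+1)$, that is, $r\leq5$. For $r=3,4,5$ we must form $42$ from $\{6,14\}$, $72$ from $\{8,48\}$, or $110$ from $\{10,110,132\}$, without repetition. Only the last is possible.
\end{proof}

From now on $\g=\mathfrak{sp}(F)$, and $T\subset G$ is the diagonal torus. Moving $\Omega$ within its $G$-orbit, we arrange that $J$ is diagonal, with entries $\pm s_1,\dots,\pm s_r$ on $F$ and $s_1\geq\dots\geq s_r\geq0$. By \eqref{eq:char},
\begin{equation}\label{eq:top}
\text{the largest eigenvalue of $J$ on $W$ is $2s_1+1$.}
\end{equation}
For each of the five modules we shall find that $J$ is uniquely determined and has distinct eigenvalues on $F$. The next statement then applies. We say that $X\in\g$ has degree $d$ if $[J,X]=dX$, and we put $W_1=\ker(J-1)\subset W$ and $S=\Sigma_s\cap W_1$.

\begin{proposition}\label{prop:torus}
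Isomorphism classes of Airy data on $W$ correspond to orbits of $T\times\Gamma$ in $S$, and $G$-orbits in $\Sigma_s$ correspond to $T$-orbits in $S$. The stabilizer in $G$ of a point of $S$ lies in $T$. For $\Omega\in W_1$, it suffices to test (a) on elements of degree $-2$, and (b) on eigenvectors of $\ad_J$.
\end{proposition}
\begin{proof}
The origin is the only fixed point in $W$, so isomorphisms are linear. All automorphisms of $\g$ are inner, so $f=g\gamma$ with $g\in G$ and $\gamma\in\Gamma$. Conversely, every such product gives an isomorphism. If it takes one point of $S$ to another, then $\mathrm{Ad}_gJ=J$ by the uniqueness in Proposition \ref{prop:K}, whence $g\in T$.

If $X$ has degree $d$, then $X\Omega$ has $J$-eigenvalue $1+d$. It is orthogonal to $\Omega$ unless $d=-2$, and different degrees land in different eigenspaces.
\end{proof}

\subsection{Lie algebra $\mathfrak{sl}_2$}

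Let $p,q$ be the basis of $F$ with weights $1,-1$.

For $W=\Sym^5F$, statement \eqref{eq:top} gives $s_1=\frac13$. Then $W_1=\C p^4q$ and there are no elements of degree $-2$. The three standard generators send $p^4q$ to nonzero multiples of $p^5$, $p^4q$ and $p^3q^2$. So $S=W_1\setminus\{0\}$, which is a single $T$-orbit with stabilizer $\mathbb Z_3$.

For $W=\Sym^3F\oplus F$ we get $s_1=1$ and $\Omega=\alpha p^2q+\beta p$. In each summand the lowering operator maps weight $1$ onto weight $-1$, so (a) reads $c\alpha^2+c'\beta^2=0$ with $c,c'\neq0$. Rescaling $\omega$ on one summand, we may write it as $\alpha^2=\beta^2$. A nonzero solution has $\alpha\neq0$, and no generator annihilates $p^2q$, so (b) holds. Thus $S$ consists of two free $T$-orbits, exchanged by $\Gamma$.

Each of the two modules therefore carries one Airy datum up to isomorphism.

\subsection{Lie algebra $\mathfrak{sp}_4$}\label{ss:sp4}

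Let $p,u,v,q$ be a basis of $F$ with weights $(1,0),(0,1),(0,-1),(-1,0)$ and with $\omega(p,q)=\omega(u,v)=1$. Put $\tau=\tr_FJ^2=2(s_1^2+s_2^2)$. The traces of $J^2$ on $\g$, $F\otimes\Lambda_0^2F$ and $\Sym^3F$ are $6\tau$, $13\tau$ and $21\tau$.

\begin{proposition}\label{prop:tensor}
The module $F\otimes\Lambda_0^2F$ carries exactly one Airy datum up to isomorphism.
\end{proposition}
\begin{proof}
By \eqref{eq:top} we have $s_2=1$. Proposition \ref{prop:J} gives $\tau=20$, so $s_1=3$.

For existence we use a vector found in \cite{HR},
\[
\Omega=q\otimes(p\wedge u)+v\otimes(p\wedge v).
\]
The planes $\langle q,v\rangle\subset F$ and $\langle p\wedge u,p\wedge v\rangle\subset\Lambda_0^2F$ are both isotropic, which gives (a). An element annihilating $\Omega$ preserves both planes, and hence also the line $\C p$. It therefore lies in the span of the diagonal matrices, the root vector $u\mapsto v$, and the root vector $u\mapsto p$, $q\mapsto-v$. These have degrees $0$, $-2$ and $2$. The two root vectors send $\Omega$ to $q\otimes(p\wedge v)$ and $-v\otimes(p\wedge u)$. The two terms of $\Omega$ have the independent weights $(0,1)$ and $(1,-2)$. This proves (b).

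For uniqueness write $W=U\oplus F$ with $U=V_{\varpi_1+\varpi_2}$. A vector of $S$ is a sum $y+w+z$, where $y$, $w$, $z$ lie in the weight spaces $U_{(1,-2)}$, $U_{(0,1)}$, $F_{(0,1)}$, of dimensions $1$, $2$, $1$. Here $y\neq0$, or a diagonal element would annihilate the sum. Also $z\neq0$, because the $16$-dimensional space $U$ has no isotropic subspace of dimension $10$. The torus acts simply transitively on such pairs $(y,z)$, so we may fix both.

The elements of degree $-2$ are spanned by the root vectors $Y,Y'$ of the roots $(-1,1)$ and $(0,-2)$. Condition (a) becomes
\[
\omega(Yy,w)=0,\qquad \omega(Y'w,w)=-\omega(Y'z,z)\neq0 .
\]
The weight $(1,-2)$ has negative scalar product with the root $(-1,1)$, so $Yy$ is a nonzero vector of $U_{(0,-1)}$. The first equation thus confines $w$ to a line, and the second determines it up to sign. Finally, $y+w+z$ is taken to $y-w+z$ by the element of $T$ which negates $u,v$ and fixes $p,q$, followed by the sign change of the summand $F$. So $S$ consists of two free $T$-orbits, exchanged by $\Gamma$.
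\end{proof}

\begin{proposition}\label{prop:cubic}
The module $\Sym^3F$ carries exactly two Airy data up to isomorphism. They are given by
\begin{equation}\label{eq:cubic}
\Omega=p^2q+\beta\,puv+u^3,\qquad\beta^2=-4 .
\end{equation}
\end{proposition}
\begin{proof}
Now \eqref{eq:top} gives $s_1=1$, and $9\tau=20$ gives $s_2=\frac13$. A vector of $W_1$ has the form $\Omega=\alpha p^2q+\beta puv+\gamma u^3$. Its terms have weights $(1,0)$, $(1,0)$ and $(0,3)$, so (b) requires $\gamma\neq0$ and $(\alpha,\beta)\neq(0,0)$.

Identify $\g$ with the quadratic polynomials, acting by the Poisson bracket with $\{p,q\}=\{u,v\}=1$. Take $\omega(x_1x_2x_3,y_1y_2y_3)$ to be the permanent of the matrix $\omega(x_i,y_j)$. Only $q^2$ has degree $-2$, and
\[
\omega(\{q^2,\Omega\},\Omega)=\omega(-4\alpha pq^2-2\beta quv,\Omega)=-8\alpha^2-2\beta^2 .
\]
So (a) means $\beta^2=-4\alpha^2$. Using $T$ we make $\alpha=\gamma=1$, and the residual stabilizer is $\mathbb Z_3$. The ratio $\beta/\alpha$ is invariant under $T\times\Gamma$, so the two values of $\beta$ are inequivalent. For (b) we list the brackets by degree:
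\[
\begin{array}{r|ll}
2&\{p^2,\Omega\}=2p^3\\
4/3&\{pu,\Omega\}=(1+\beta)p^2u\\
2/3&\{u^2,\Omega\}=2\beta pu^2,&\{pv,\Omega\}=(1-\beta)p^2v-3pu^2\\
0&\{uv,\Omega\}=-3u^3,&\{pq,\Omega\}=-p^2q-\beta puv\\
-2/3&\{v^2,\Omega\}=-2\beta pv^2-6u^2v,&\{qu,\Omega\}=(\beta-2)pqu-\beta u^2v\\
-4/3&\multicolumn{2}{l}{\{qv,\Omega\}=-(\beta+2)pqv-\beta uv^2-3qu^2}\\
-2&\{q^2,\Omega\}=-4pq^2-2\beta quv
\end{array}
\]
In every row the polynomials are linearly independent.
\end{proof}

Both propositions contradict \cite[Subsection 5.2]{HR}, for the following reasons. The module $\Sym^3F$ is rejected there on the ground that no candidate for $J$ has $\tr_\g\,\ad_J^2=\frac{40}3$. In fact the listed candidate $(1,\frac13)$ has exactly this trace. The two vectors $y\pm w+z$ are declared non-isomorphic there by comparing their projections to $U$. However, the expressions given for these projections do not lie in $F\otimes\Lambda_0^2F$.

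\subsection{Lie algebra $\mathfrak{sp}_{10}$}

Here $W=\Lambda_0^3F$.

\begin{proposition}
The eigenvalues of $3J$ on $F$ form the set $I=\{\pm1,\pm3,\pm5,\pm7,\pm9\}$.
\end{proposition}
\begin{proof}
Let $f(x)=\tr_Fe^{xJ}=10+\sum_{m\geq1}p_mx^m/m!$. Since $\g=\Sym^2F$ and $\Lambda^3F=W\oplus F$, equation \eqref{eq:char} reads
\[
\tfrac16\big(f(x)^3-3f(x)f(2x)+2f(3x)\big)-f(x)=\cosh x\,\big(f(x)^2+f(2x)\big).
\]
The coefficient of $x^m/m!$ expresses $(3^{m-1}-6\cdot2^m+24)\,p_m$ in terms of the earlier $p_j$. The factor in parentheses is odd, hence nonzero. So at most one spectrum satisfies the equation.

Put $\{m\}=\sinh(mx/3)/\sinh(x/3)$. For the proposed spectrum, the characters of $F$, $\Sym^2F$ and $\Lambda^3F$ are the Gaussian binomials $\{10\}$, $\frac{\{11\}\{10\}}{\{2\}}$ and $\frac{\{10\}\{9\}\{8\}}{\{3\}\{2\}}$, while $2\cosh x=\frac{\{6\}}{\{3\}}$. The equation becomes $\{9\}\{8\}-\{3\}\{2\}=\{11\}\{6\}$. By the Clebsch--Gordan rule both sides equal $\{6\}+\{8\}+\dots+\{16\}$.
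\end{proof}

Choose a basis $(e_i)_{i\in I}$ of $F$ with $3Je_i=ie_i$ and $\omega(e_i,e_{-i})=\varepsilon_i$, where $\varepsilon_i$ is the sign of $i$. We write $\bar\imath$ for $-i$, and $[i,j]$, $[i,j,l]$ for wedge products of basis vectors. There are ten triples in $I$ with sum $3$, so a vector of $W_1$ has the form
\begin{equation}\label{eq:Omega}
\begin{split}
\Omega={}&\sum_{i=1,5,7,9}a_i[3,i,\bar\imath]+b_1[7,5,\bar9]+b_2[9,1,\bar7]+b_3[7,1,\bar5]\\
&+b_4[5,1,\bar3]+b_5[9,\bar5,\bar1]+b_6[7,\bar3,\bar1].
\end{split}
\end{equation}
Primitivity means that $\sum a_i=0$. The four equations found in the next proof are equivalent to those obtained by computer in \cite{HR}.

\begin{proposition}\label{prop:normal}
Every $T$-orbit in $S$ contains a vector $\Omega_a$ defined by
\[
b_1=\dots=b_6=1,\qquad(a_1,a_5,a_7,a_9)=(a,\,a-1,\,a+1,\,-3a),\qquad 6a^2=-1 .
\]
Both vectors $\Omega_a$ satisfy (a) and have stabilizer $\mathbb Z_3$ in $T$. They lie in different orbits of $T\times\Gamma$.
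\end{proposition}
\begin{proof}
Extend $\omega$ to exterior powers by determinants, and let $\partial_i$ be contraction with the $i$-th dual basis vector. The algebra $\g$ is spanned by the operators $X_{ij}=\varepsilon_ie_j\wedge\partial_{\bar\imath}+\varepsilon_je_i\wedge\partial_{\bar\jmath}$, of degree $(i+j)/3$. Expanding the determinant gives $\omega(X_{ij}\Omega,\Omega)=2\varepsilon_i\varepsilon_j\,\omega(\partial_{\bar\imath}\Omega,\partial_{\bar\jmath}\Omega)$. So (a) says that $\omega(\partial_i\Omega,\partial_j\Omega)=0$ whenever $i+j=6$. We have
\begin{align*}
\partial_3\Omega&=\textstyle\sum a_i[i,\bar\imath],\\
\partial_5\Omega&=a_5[\bar5,3]+b_1[\bar9,7]+b_4[1,\bar3],\\
\partial_1\Omega&=a_1[\bar1,3]+b_2[\bar7,9]+b_3[\bar5,7]+b_4[\bar3,5],\\
\partial_7\Omega&=a_7[\bar7,3]+b_1[5,\bar9]+b_3[1,\bar5]+b_6[\bar3,\bar1],\\
\partial_{\bar1}\Omega&=a_1[3,1]+b_5[9,\bar5]+b_6[7,\bar3],\\
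\partial_9\Omega&=a_9[\bar9,3]+b_2[1,\bar7]+b_5[\bar5,\bar1],\\
\partial_{\bar3}\Omega&=b_4[5,1]+b_6[\bar1,7].
\end{align*}
The pairs $(3,3)$, $(5,1)$, $(7,\bar1)$ and $(9,\bar3)$ give, in this order,
\begin{equation}\label{eq:four}
\sum a_i^2=0,\quad b_1b_2=b_4(a_1-a_5),\quad b_1b_5=b_6(a_7-a_1),\quad b_4b_5=b_2b_6 .
\end{equation}

Let $\Omega\in S$. Condition (b) for $X_{99}$, $X_{77}$ and $X_{11}$ gives $b_1\neq0$, $b_2\neq0$ and $(b_5,b_6)\neq(0,0)$. By \eqref{eq:four}, $b_4$, $b_5$ and $b_6$ are then all nonzero. Also $b_3\neq0$. Otherwise $\Omega$ would be annihilated by the diagonal element which is $1$ on $e_7,e_1,e_{\bar5}$, is $-1$ on $e_{\bar7},e_{\bar1},e_5$, and is zero on the other basis vectors.

An element $e_i\mapsto t_ie_i$ of $T$ fixes the monomials with coefficients $b_1,\dots,b_5$ precisely when $t_3=t_9=1$, $t_7=t_5^{-1}=t_1$ and $t_1^3=1$. These elements form a group $\mathbb Z_3$, which fixes all of $W_1$. The five weights are thus independent, and we may normalize $b_1=\dots=b_5=1$. Equations \eqref{eq:four} and $\sum a_i=0$ then have exactly the stated solutions. Lastly, $a=a_1b_4/(b_1b_2)$ is invariant under $T$ and under $\Gamma=\{\pm1\}$.
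\end{proof}

\begin{proposition}\label{prop:free}
Both vectors $\Omega_a$ satisfy (b).
\end{proposition}
\begin{proof}
Let $X$ have degree $k/3$ and annihilate $\Omega_a$. If $k=0$, then $X=0$ by the independence of the weights, so let $k\neq0$. Write $Xe_{i-k}=x_ie_i$, with $x_i=0$ if $i-k\notin I$. Since $X\in\g$, we have $\varepsilon_ix_i=\varepsilon_jx_j$ whenever $i+j=k$.

For distinct $j,l\in I$, let $c_{jl}=-c_{lj}$ be the coefficient of $[3-j-l,j,l]$ in $\Omega_a$. It is zero if there is no such monomial. The vanishing of the coefficient of $[i,j,l]$ in $X\Omega_a$ says that
\begin{equation}\label{eq:triple}
x_ic_{jl}+x_jc_{li}+x_lc_{ij}=0\qquad(i+j+l=k+3).
\end{equation}
Put $a_3=0$ and $a_{\bar\imath}=a_i$, so that $c_{3i}=\varepsilon_ia_i$. Taking $l=3$ in \eqref{eq:triple} we get
\begin{equation}\label{eq:solve}
(a_i-a_j)\,x_i=-\varepsilon_jc_{ij}\,x_3\qquad(i+j=k,\ i\neq j).
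\end{equation}
If $i$ or $j$ equals $3$, the same formula follows from $\varepsilon_ix_i=\varepsilon_jx_j$. The numbers $a_1,a_3,a_5,a_7,a_9$ are distinct because $a$ is not real. So $x_3$ determines every $x_i$ with $2i\neq k$.

Suppose that $x_3=0$. Then either $X=0$, or $X$ is a multiple of $e_i\wedge\partial_{\bar\imath}$ with $2i=k$. This operator does not annihilate $\Omega_a$, since every index $\bar\imath$ occurs in some monomial of \eqref{eq:Omega} which does not contain $i$. Hence $X=0$.

Otherwise we may take $x_3=1$, and $3-k\in I$ leaves nine values of $k$. For each of them the table gives an instance of \eqref{eq:triple} and the values prescribed by \eqref{eq:solve}. It is read off from \eqref{eq:Omega}, using $c_{97}=c_{9\bar3}=c_{\bar3\bar7}=0$. Signs play no role.
\[
\begin{array}{r|l|l|l}
k&(i,j,l)&\text{by \eqref{eq:triple}}&\text{by \eqref{eq:solve}}\\\hline
12&(9,7,\bar1)&x_9=\pm x_7&x_9=\pm1,\quad x_7=\pm\frac12\\[2pt]
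10&(9,\bar3,7)&x_9=0&x_9=\pm\frac1{4a}\\[2pt]
8&(9,\bar3,5)&x_9=0&x_9=\pm\frac1{4a}\\[2pt]
6&(9,7,\bar7)&x_7=\pm(a+1)x_9&x_9=0,\quad x_7=\pm1\\[2pt]
4&(9,\bar3,1)&x_9=\pm x_{\bar3}&x_9=\pm\frac1{4a-1},\quad x_{\bar3}=\pm\frac1{a+1}\\[2pt]
2&(9,\bar3,\bar1)&x_9=\pm x_{\bar3}&x_9=\pm\frac1{4a+1},\quad x_{\bar3}=\pm\frac1{a-1}\\[2pt]
-2&(9,\bar3,\bar5)&x_{\bar3}=0&x_{\bar3}=\pm\frac1a\\[2pt]
-4&(9,\bar3,\bar7)&x_{\bar3}=0&x_{\bar3}=\pm\frac1a\\[2pt]
-6&(9,\bar3,\bar9),\ (7,\bar3,\bar7)&x_{\bar3}=0,\ x_{\bar7}=\pm(a+1)x_{\bar3}&x_{\bar7}=\pm1
\end{array}
\]
In every row the last two columns are incompatible. For $k=2$ and $k=4$ this is because $a$ is not real.
\end{proof}

\subsection{Summary}\label{ss:summary}

Propositions \ref{prop:key} and \ref{prop:five} reduce the problem to five modules, and the preceding subsections determine $S$ for each of them. By Proposition \ref{prop:torus} we have proved the following.

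\begin{theorem}
Up to isomorphisms and gauge transformations there are exactly seven Airy structures for finite-dimensional complex simple Lie algebras: two for $\mathfrak{sl}_2$, three for $\mathfrak{sp}_4$ and two for $\mathfrak{sp}_{10}$. They are listed in Table \ref{tab:list}.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l|c|c|c}
$\g$&$W$&$(s_1,\dots,s_r)$&Stabilizer&$G$-orbits in $\Sigma_s$&Classes\\\hline
$\mathfrak{sl}_2$&$\Sym^5F$&$\frac13$&$\mathbb Z_3$&1&1\\
$\mathfrak{sl}_2$&$\Sym^3F\oplus F$&$1$&trivial&2&1\\
$\mathfrak{sp}_4$&$F\otimes\Lambda_0^2F$&$(3,1)$&trivial&2&1\\
$\mathfrak{sp}_4$&$\Sym^3F$&$\frac13(3,1)$&$\mathbb Z_3$&2&2\\
$\mathfrak{sp}_{10}$&$\Lambda_0^3F$&$\frac13(9,7,5,3,1)$&$\mathbb Z_3$&2&2
\end{tabular}
\caption{Airy data for simple Lie algebras.}\label{tab:list}
\end{table}

The real case, treated in part in \cite{HR}, follows at once.

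\begin{proposition}
Up to isomorphism there are exactly three real Airy data whose Lie algebra has simple complexification: two for $\mathfrak{sl}_2(\mathbb R)$ and one for $\mathfrak{sp}_4(\mathbb R)$.
\end{proposition}
\begin{proof}
Real forms of a complex datum correspond to its antilinear involutions, up to conjugation by automorphisms. In the first three rows of the table we found representatives with real coefficients. In the last two rows complex conjugation exchanges two non-isomorphic data, so these have no real form.

An automorphism has the form $t\gamma$ with $t\in T$ and $\gamma\in\Gamma$. If $W$ is reducible, $\Omega$ has nonzero components of the same weight in both summands. So in every case $\gamma=\pm1$, which is the action of a central element of $G$. The automorphism group is thus the stabilizer in the table, and has odd order. If $\sigma,\sigma'$ are two antilinear involutions, then $\sigma\sigma'$ has odd order, and one of its powers conjugates $\sigma$ to $\sigma'$.
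\end{proof}

\section{Outlook}\label{sec:outlook}

The classification shows that the necessary condition of Proposition \ref{prop:key} is also sufficient for a module of dimension $2\dim\g$. It also shows that $J$ is always proportional to the semisimple element of a principal $\mathfrak{sl}_2$-triple. We have obtained both facts by inspection, and it would be interesting to explain them directly.

Proposition \ref{prop:key} does not extend to semisimple algebras: \cite{HR} contains an example for $\mathfrak{sl}_2\times\mathfrak{sl}_2$ with a repeated summand. Its proof suggests that continuous symmetries of $W$ should be studied through the simple factors for which $W$ has index less than two.

\end{document}
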